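\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}
\newcommand{\bG}{\mathbf G}\newcommand{\bH}{\mathbf H}\newcommand{\bU}{\mathbf U}\newcommand{\bX}{\mathbf X}
\newcommand{\bD}{\mathbf D}\newcommand{\bL}{\mathbf L}\newcommand{\bM}{\mathbf M}\newcommand{\bN}{\mathbf N}
\newcommand{\bP}{\mathbf P}\newcommand{\bZ}{\mathbf Z}\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Ht}{Ht}\DeclareMathOperator{\Vol}{Vol}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\End}{End}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\begin{document}

\title[Hardy--Littlewood heights]{Which equivariant heights make a homogeneous space Hardy--Littlewood?}
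\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bU=\bG/\bH$ with $\bG$ and $\bH$ semisimple and simply connected over $\Q$, and $\bG$ without compact factors. Zhang showed that $\bU$ is strongly Hardy--Littlewood for some height. We determine which equivariant heights have this property. If $\bG$ is $\Q$-simple, or $\bH$ lies in no proper normal $\Q$-subgroup, they are exactly those for which no nonconstant regular function is bounded on a positive proportion of the height balls. For arbitrary $\bG$ and balls of pure power growth, the same holds with functions on $\bU\times\bU$, and an example shows that the square is needed. Orbit by orbit, these results apply to every connected $\bH$ without $\Q$-characters. For affine $\bU$ we also decide when every height works, and show that the norms of some closed equivariant embedding always do.
\end{abstract}

\maketitle
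\tableofcontents

\section{Introduction}

The Hardy--Littlewood heuristic predicts that the number of integral solutions of a polynomial system in a large ball is the volume of the ball times a product of $p$-adic densities. When the system defines a homogeneous space, the solutions form finitely many orbits of an arithmetic group. Since \cite{DRS,EM} the prediction has been studied through the equidistribution of translated periodic orbits, and it is known that its truth can depend on the shape of the ball. Zhang \cite{Z} proved that a suitable shape always exists. Our aim is to say which shapes are suitable.

\subsection{Hardy--Littlewood varieties}

Throughout the paper,
\begin{itemize}
\item $\bG\ne1$ is a connected, semisimple, simply connected $\Q$-group, and none of its $\Q$-simple factors is compact over $\R$;
\item $\bH$ is a connected $\Q$-subgroup without nontrivial $\Q$-characters, and $\bU:=\bG/\bH$;
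\item $\bH$ contains no $\Q$-simple factor of $\bG$.
\end{itemize}
The last item is harmless, since such a factor acts trivially on $\bU$. An invariant gauge form $\omega$ gives a measure $\Vol$ on $\bU(\R)$.

\subsubsection{Heights}
Let $\bX$ be a smooth projective equivariant compactification of $\bU$ over $\Q$. Assume that the boundary $\bD$ has normal crossings and smooth $\Q$-irreducible components, and let $\bD_\alpha$ be its geometric components. An \emph{equivariant height} is a function on $\bU(\R)$ which near every point of $\bX(\R)$ has the form
\[
\Ht=c\prod|z_\alpha|^{-\lambda_\alpha}.
\]
Here $z_\alpha$ is a local equation of $\bD_\alpha$, the $\lambda_\alpha$ are positive real numbers, and $c$ is continuous and positive. This includes the heights of \cite[\S1.2]{Z}. By equivariant resolution of singularities it also includes $\|\iota(\cdot)\|$, for any closed equivariant $\Q$-embedding $\iota$ of $\bU$ in a representation and any norm. We call these \emph{norm heights}.

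Fix a connected component $U^\circ$ of $\bU(\R)$ containing a rational point, and put
\[
B_R:=\{y\in U^\circ:\Ht(y)\le R\}.
\]

\subsubsection{Good heights}
Following \cite{Z}, call $\Ht$ \emph{good} on $U^\circ$ if for every $x\in\bU(\Q)\cap U^\circ$ and every arithmetic subgroup $\Gamma\subset\bG(\Q)$,
\begin{equation}\label{good}
\#(\Gamma x\cap B_R)\sim c_{x,\Gamma}\Vol(B_R),\qquad
c_{x,\Gamma}:=\frac{\Vol(\bH_x(\R)/\bH_x(\R)\cap\Gamma)}{\Vol(\bG(\R)/\Gamma)}.
\end{equation}
Here $\bH_x$ is the stabilizer of $x$, and the Haar measures are compatible with $\Vol$.

If $\bH$ is semisimple and simply connected, $\omega$ also gives a measure $\omega_f$ on the finite adelic points of $\bU$. Then $\bU$ is \emph{strongly Hardy--Littlewood} for $\Ht$ if, for every component of $\bU(\R)$ and every nonempty compact open set $K_f$ of finite adelic points,
\begin{equation}\label{HL}
\#(\bU(\Q)\cap K_f\cap B_R)\sim\omega_f(K_f)\Vol(B_R).
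\end{equation}

\subsubsection{Earlier work}
The asymptotic \eqref{good} was established for symmetric varieties in \cite{DRS,EM}; see \cite{BO,GN} for error terms. Eskin, Mozes and Shah \cite{EMS} proved it for maximal reductive $\bH$, and under a non-focusing hypothesis for a larger class of $\bH$. Our starting point is the following.

\begin{thm}[{\cite[Theorem 0.3]{BR}, \cite[Theorem 1.2]{Z}}]\label{known}
Let $\bH$ be semisimple and simply connected. If \eqref{good} holds for all rational points and all congruence subgroups, then $\bU$ is strongly Hardy--Littlewood. There exists a height for which this happens.
\end{thm}

In particular, for such $\bH$ every component of $\bU(\R)$ has a rational point. Zhang's height comes from a specially built compactification and divisor. His theorem does not decide whether a given height works, nor whether some norm height does, which is the setting of Borovoi and Rudnick.

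\subsection{Theorems}

\subsubsection{The criterion}
Say that $f$ is \emph{bounded on a positive proportion} of $B_R$ if, for some $C$,
\[
\limsup_{R\to\infty}\frac{\Vol\{y\in B_R:|f(y)|\le C\}}{\Vol(B_R)}>0.
\]
We use three conditions.
\begin{itemize}
\item[(R1)] No nonconstant $f\in\Q[\bU]$ is bounded on a positive proportion of $B_R$.
\item[(R2)] No nonconstant $f\in\Q[\bU\times\bU]$ is bounded on a positive proportion of $B_R\times B_R$.
\item[(S)] $\bG$ is $\Q$-simple, or $\bH$ lies in no proper normal $\Q$-subgroup of $\bG$.
\end{itemize}
Where a regular function is bounded, the integral points lie on finitely many of its fibres. Wilsch \cite{W} isolated an obstruction of this kind, and it enters the conjecture of Santens \cite{San}. The main theorem says that nothing else can go wrong.

\begin{thm}\label{main}
Assume {\rm(S)}. For an equivariant height the following are equivalent:
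\begin{itemize}
\item[(1)] $\Ht$ is good on $U^\circ$;
\item[(2)] \eqref{good} holds for all $x\in\bU(\Q)\cap U^\circ$ and all congruence subgroups;
\item[(3)] {\rm(R1)} holds.
\end{itemize}
If $\bH$ is semisimple and simply connected, then $\bU$ is strongly Hardy--Littlewood for $\Ht$ if and only if {\rm(R1)} holds on every component.
\end{thm}

No assumption is made on the centralizer of $\bH$, and $\bH$ may be trivial or non-reductive. For $\bG=\SL_n$ the theorem covers every $\bH$ and every equivariant height.

When (R1) fails there is still a formula. Let $1-\theta$ be the supremum of
\[
\limsup_{R\to\infty}\frac{\Vol\{y\in B_R:\min_i|f_i(y)|\le C\}}{\Vol(B_R)}
\]
over all $C>0$ and all finite families of nonconstant $f_i\in\Q[\bU]$.

\begin{thm}\label{theta}
Assume {\rm(S)}. For every equivariant height, all $x,\Gamma$ as above and every $\eta>0$, there is a proper closed $\Q$-subvariety $\bZ_0\subset\bU$ with the following property. For every proper closed $\Q$-subvariety $\bZ\supset\bZ_0$ and all large $R$,
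\[
\left|\frac{\#((\Gamma x\setminus\bZ)\cap B_R)}{\Vol(B_R)}-\theta\,c_{x,\Gamma}\right|<\eta.
\]
\end{thm}

One always has $\Vol(B_R)\sim cR^a(\log R)^{b-1}$. When $b=1$, condition (S) can be removed.

\begin{thm}\label{square}
If $\Vol(B_R)\asymp R^a$, then Theorem \ref{main} holds without {\rm(S)}, with {\rm(R2)} in place of {\rm(R1)}. For its last assertion, pure power growth is assumed on every component.
\end{thm}

\subsubsection{Affine varieties}
The next theorem gives the exact range in which the height does not matter. It contains the case of maximal subgroups treated in \cite{EMS}.

\begin{thm}\label{all}
Let $\bH$ be reductive. The following are equivalent:
\begin{itemize}
\item[(1)] every equivariant height is good on every $U^\circ$;
\item[(2)] every norm height is good on every $U^\circ$;
\item[(3)] for every $x\in\bU(\Q)$ and every $\Q$-group $\bH_x\subset\bL\subsetneq\bG$, all unipotent elements of $\bL(\R)$ belong to $\bH_x$.
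\end{itemize}
\end{thm}

On the other hand, the height in Theorem \ref{known} can always be taken to be a norm.

\begin{thm}\label{embed}
Let $\bH$ be reductive. There are a closed equivariant $\Q$-embedding $\iota:\bU\to V$ and $\delta>0$ such that for every norm on $V_\R$, every $U^\circ$, every $x\in\bU(\Q)\cap U^\circ$ and every congruence subgroup $\Gamma$,
\[
\#(\Gamma x\cap B_R)=c_{x,\Gamma}\Vol(B_R)\,(1+O(R^{-\delta})).
\]
If $\bH$ is semisimple and simply connected, \eqref{HL} holds with the same error term.
\end{thm}

\subsection{An example}
Condition (S) cannot simply be deleted from Theorem \ref{main}.

\begin{thm}\label{example}
There is a product $\bG$ of two $\Q$-simple groups and a norm height on $\bU=\bG$ which satisfies {\rm(R1)}, but for which $\bU$ is not strongly Hardy--Littlewood.
\end{thm}

\subsection{Outline of the proof and open cases}

\subsubsection{Outline}
There may be infinitely many groups between $\bH$ and $\bG$, so we do not try to detect them on a compactification. In Section \ref{geom} the ball is written as a mixture of boxes, on each of which a regular function has a well-defined growth exponent. Condition (R1) says that these exponents are positive.

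Dynamics requires growth that is uniform over a whole lattice of functions. In Section \ref{equi} this is obtained from Schmidt's subspace theorem and the Kleinbock--Margulis estimate. These two tools were combined earlier, for diagonal flows, by Breuillard and de Saxc\'e \cite{BS}. Equidistribution of the boxes then follows from \cite{EMS} and Ratner's theorem. Section \ref{count} deduces Theorems \ref{main}--\ref{all}. Theorem \ref{embed} is proved in Section \ref{emb} by a spectral argument, and the example is in Section \ref{ex}.

\subsubsection{What is left open}
If (S) fails and $b\ge2$, we obtain only a sufficient condition for goodness (Lemma \ref{bounds}). We do not count the points on $\bZ_0$ in Theorem \ref{theta}, and Theorem \ref{main} comes with no rate.

\section*{Notations}

Groups of real points are written $G,H_x,\dots$, and Lie algebras in gothic letters. The group $G$ is connected, and $d:=\dim\bU$. Representations are defined over $\Q$, and $V_\Z\subset V$ is a $\Gamma$-stable lattice. For a $\Q$-subgroup $\bL$, the vector $v_{\bL}$ is a primitive integral generator of $\wedge^{\dim\bL}\mathfrak l$. By Chevalley's theorem, a $\Q$-subgroup without $\Q$-characters is the stabilizer of a rational vector. This applies to every $\bH_x$, so $\bU$ is quasi-affine.

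\section{Geometry of Height Balls}\label{geom}

\subsection{Charts}
Write $-\operatorname{div}\omega=\sum d_\alpha\bD_\alpha$. Cover $\bX(\R)$ by finitely many coordinate boxes with the following properties. The coordinates are rational functions over $\overline\Q\cap\R$ and remain coordinates near the closure of the box. The divisor $\bD$ is a union of coordinate hyperplanes, whose coordinates range over $(-1,1)$. Cut the boxes along these hyperplanes. The pieces lying in $U^\circ$ are called \emph{charts}, and in each we make the boundary coordinates positive.

The ratio $\Ht(gy)/\Ht(y)$ extends continuously to $G\times\bX(\R)$. So for every $\kappa>1$ there is a compact symmetric neighbourhood $O$ of the identity with
\begin{equation}\label{round}
OB_R\subset B_{\kappa R}\quad\text{for all }R.
\end{equation}

\begin{lem}\label{curve}
Let $x\in\bU(\Q)\cap U^\circ$, and let $u(s)$ be a unipotent one-parameter subgroup of $G$ not contained in $H_x$. Then $\lim_{s\to\infty}u(s)x\in\bX(\R)$ lies on some $\bD_\alpha$ with $d_\alpha>1$.
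\end{lem}

\begin{proof}
Otherwise the compact set $\Omega:=O\cdot\overline{\{u(s)x:s\ge0\}}$ misses all these divisors. Vector fields $v_1,\dots,v_d\in\mathfrak g$ are tangent to $\bD$. Hence $\omega(v_1,\dots,v_d)$ has a pole of order at most $d_\alpha-1$ along $\bD_\alpha$, and is bounded on $\Omega$. Up to a constant, the values of these functions at $gx$ are the coordinates of $\Ad(g)v_{\bH_x}$ (see \cite[\S2.3]{Z}). So the polynomial $\Ad(u(s))v_{\bH_x}$ is constant, and $u(s)$ normalizes $\bH_x$.

Then $u(s)$ acts on $G/H_x$ from the right and preserves the volume. As $u(s)x$ is a nonconstant polynomial curve, for a large fixed $k$ the sets $Ou(kn)x$, $n\ge0$, are disjoint. They have equal volumes, and by \eqref{round} their heights are polynomially bounded in $n$. Thus $\Vol(\Omega\cap B_R)\gg R^c$ for some $c>0$. But near $\Omega$ the density of $\Vol$ is $O(\prod|z_\alpha|^{-1})$, which gives $\Vol(\Omega\cap B_R)\ll(\log R)^d$.
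\end{proof}

Such a $u(s)$ exists because $\bG$ has no compact $\Q$-simple factor. Therefore
\[
a:=\max\{(d_\alpha-1)/\lambda_\alpha:\bD_\alpha\text{ meets }\overline{U^\circ}\}>0.
\]

\subsection{Boxes}
In a chart, let $z=(z_1,\dots,z_l)$ be the boundary coordinates with $(d_\alpha-1)/\lambda_\alpha=a$, and let $y\in\mathcal Y$ be the other coordinates. Let $b$ be the largest value of $l$. A \emph{direction} is a chart with $l=b$ together with a point $t$ of the simplex $\Delta:=\{t\in\R_{>0}^b:\sum\lambda_it_i=1\}$. For large $Q$ it defines a \emph{box}
\[
\varphi_Q:\mathcal P:=(1,2)^b\times\mathcal Y\to U^\circ,\qquad
\zeta=(u,y)\mapsto(Q^{-t_1}u_1,\dots,Q^{-t_b}u_b,y).
\]
The \emph{parameter space} $\mathcal S$ is the disjoint union, over these charts, of $\Delta\times\R\times\mathcal P$. Put $p_R(t,\tau,\zeta):=\varphi_{Re^{-\tau}}(\zeta)$. For each parameter this is defined once $R$ is large; until then let it be a fixed point of $U^\circ$.

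The following refines the volume asymptotic of Chambert-Loir and Tschinkel \cite{CLT}.

\begin{lem}\label{mix}
We have $\Vol(B_R)\sim cR^a(\log R)^{b-1}$ with $c>0$. There is an absolutely continuous probability measure $\nu$ on $\mathcal S$ such that, uniformly over Borel functions $|F|\le1$,
\[
\frac1{\Vol(B_R)}\int_{B_R}F\,d\Vol=\int_{\mathcal S}F\circ p_R\,d\nu+o(1).
\]
\end{lem}

\begin{proof}
Use a continuous partition of unity on $\bX(\R)$. In a chart, the corresponding piece of $\Vol$ and the height are
\[
c_1(z,y)z^{-a\lambda}w(y)\frac{dz}z\,dy\qquad\text{and}\qquad c_2(z,y)z^{-\lambda}h(y).
\]
Here $c_1\ge0$ and $c_2>0$ are continuous up to the boundary. The functions $w$ and $h\ge1$ are monomials with $\int_{\mathcal Y}h^{-a'}w<\infty$ for some $0<a'<a$. If $l=0$, the chart contributes $O(R^{a'})$.

If $l\ge1$, replace $z$ by $uz$, average over $u\in(1,2)^l$, and substitute $z_i=Q^{-t_i}$ with $Q=Re^{-\tau}$. Up to a constant, the chart contributes $R^a(\log R)^{l-1}$ times
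\[
\int_{\tau<\log R}F(p_R)\cdot\Big(1-\frac\tau{\log R}\Big)^{l-1}e^{-a\tau}u^{-a\lambda}w(y)\,(c_11_{B_R})(p_R)\;dt\,d\tau\,du\,dy,
\]
where the integrand is zero if the point is outside the chart. The factor following $F(p_R)$ converges almost everywhere. It is dominated by a multiple of the integrable function $e^{-a\tau}w(y)1_{\{h(y)\le Ce^\tau\}}$, so it converges in $L^1$. The limit is nonzero for some chart with $l=b$, since the partition of unity does not vanish at a corner of such a chart. Normalizing the limits gives $\nu$.
\end{proof}

\subsection{Degrees}
Fix a direction. A scalar or vector function is \emph{admissible} if it is a Laurent monomial in $z$ times a function analytic near $\{0\}\times\mathcal Y$. Regular functions on $\bU$ are admissible. For admissible $f=\sum_nz^nf_n(y)$ put
\[
\deg f:=\max\{-\langle n,t\rangle:f_n\ne0\}.
\]
The \emph{leading term} of $f$ is the finite sum of the $u^nf_n(y)$ over the $n$ attaining the maximum. By Taylor's formula, $Q^{-\deg f}f\circ\varphi_Q$ converges to it in $C^\infty_{\rm loc}(\mathcal P)$. Let $\partial_1,\dots,\partial_d$ denote the vector fields $z_i\partial/\partial z_i$ and $\partial/\partial y_j$. They do not raise degrees, and under $\varphi_Q$ they become $u_i\partial/\partial u_i$ and $\partial/\partial y_j$.

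Recall that $f$ is \emph{$(C,\alpha)$-good} on an open set if, for all balls $J$ in it and all $\ep>0$, the set where $|f|<\ep\sup_J|f|$ has relative measure at most $C\ep^\alpha$ in $J$.

\begin{lem}\label{deg}
Let $E$ be a finite-dimensional real space of admissible functions.
\begin{itemize}
\item[(1)] $E$ has a basis $(e_i)$ such that for every ball $J\Subset\mathcal P$ and all large $Q$, uniformly in $(a_i)$,
\[
\sup_J\Big\|\sum a_i\,e_i\circ\varphi_Q\Big\|\asymp\max_i|a_i|Q^{\deg e_i}.
\]
If $E$ is spanned by $\Q$-morphisms on $\bU$, the $e_i$ can be taken to be combinations of these with algebraic coefficients.
\item[(2)] Every point of $\mathcal P$ has a neighbourhood on which the functions $\|f\circ\varphi_Q\|$, for $f\in E$ and large $Q$, are $(C,\alpha)$-good with the same $C,\alpha$.
\item[(3)] For nonconstant $f\in\Q[\bU]$ there is a nonconstant equivariant $\Q$-morphism $F$ from $\bU$ to a representation such that $\deg F\le\deg f$ in every direction.
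\end{itemize}
\end{lem}

\begin{proof}
(1) Take a basis adapted to the filtration by degree. Leading terms of equal degree are independent by construction, and those of different degrees involve different monomials in $u$. Being analytic, they remain independent on $J$, and the estimate follows. For $\Q$-morphisms, the filtration is cut out by equations $f_n(y)=0$ with $y$ rational, and these have algebraic coefficients.

(2) We may assume that the functions are scalar. The functions $\sum a_iQ^{-\deg e_i}e_i\circ\varphi_Q$, with $\|a\|=1$ and $Q_0\le Q\le\infty$, form a compact family in $C^\infty$ near the given point. For large $Q_0$, their jets of some fixed order at that point are bounded away from zero. Such a family is uniformly good near the point by \cite[Proposition 3.4]{BKM}.

(3) The Lie algebra $\mathfrak g$ acts by analytic combinations of the $\partial_j$. So every function in the $\bG$-module generated by $f$ has degree at most $\deg f$. Let $F$ be the evaluation map into the dual of this module.
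\end{proof}

Call a direction \emph{obstructed} if some nonconstant $f\in\Q[\bU]$ has $\deg f\le0$. Adjectives for directions are also applied to their parameters. If $\deg f\le0$ then $f\circ p_R$ converges, and otherwise $|f\circ p_R|\to\infty$ almost everywhere. Since $\Q[\bU]$ is countable, Lemma \ref{mix} gives
\begin{equation}\label{th}
1-\theta=\nu(\text{obstructed parameters}),\qquad{\rm(R1)}\iff\theta=1.
\end{equation}
By Lemma \ref{deg}(3), if (R1) fails then some nonconstant equivariant $\Q$-morphism is bounded on a positive proportion of $B_R$.

\section{Equidistribution of Boxes}\label{equi}

Fix $x\in\bU(\Q)\cap U^\circ$ and an arithmetic subgroup $\Gamma$. In this section write $\bH=\bH_x$. For an $\bH$-fixed vector $v$, put $F_v(gx):=gv$.

\subsection{Regular directions}
Write $\bG=\bN\times\bM$, where $\bN$ is the product of the $\Q$-simple factors to which $\bH$ projects nontrivially. Then $\bU=\bN/\bH\times\bM$. Let $\pi:\bU\to\bM$ be the projection, and let $Y_j:=(\partial_j\pi)\pi^{-1}$. These admissible $\mathfrak m$-valued functions do not depend on $x$.

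A direction is \emph{frozen} if there is a $\Q$-simple factor of $\bM$ in which the components of all the $Y_j$ have degree at most $0$. It is \emph{regular} if it is neither obstructed nor frozen.

\begin{lem}\label{nofrozen}
Under {\rm(S)} no direction is frozen.
\end{lem}

\begin{proof}
If $\bM\neq1$, then $\bG=\bM$ is $\Q$-simple and $\bH=1$. Now $\det(Y_1,\dots,Y_d)$ is a nonzero multiple of $\omega(\partial_1,\dots,\partial_d)$, which has degree $a>0$.
\end{proof}

For $f\in C_c(G/\Gamma)$ define a bounded function on $U^\circ$ by $f^H(gx):=\int_{H/H\cap\Gamma}f(gh\Gamma)\,dh$.

\begin{thm}\label{boxes}
In a regular direction, $f^H\circ\varphi_Q$ converges to $c_{x,\Gamma}\int_{G/\Gamma}f$ in the weak-$*$ topology of $L^\infty(\mathcal P)$.
\end{thm}

For the rest of the section the direction is regular. Passing to a subgroup of finite index, we assume that $\Gamma$ is a product of subgroups of the $\Q$-simple factors.

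\subsection{Uniform growth}
We use the subspace theorem \cite{Sch} in the following form. Let $\ell_1,\dots,\ell_k$ be independent linear forms in $k\ge2$ variables with algebraic coefficients, and let $\delta>0$. Then the nonzero integral solutions of $\prod|\ell_i(v)|\le\|v\|^{-\delta}$ lie in finitely many proper rational subspaces. The way it is applied below goes back to the parametric version in \cite{FW}.

\begin{lem}\label{growth}
For every representation $V$ and every ball $J\Subset\mathcal P$,
\[
\inf\Big\{\sup_J\|F_v\circ\varphi_Q\|:v\in V_\Z\cap V^{\bH},\ v\notin V^{\bG}\Big\}\to\infty\quad\text{as }Q\to\infty.
\]
\end{lem}

\begin{proof}
We may assume $V^{\bG}=0$. Suppose that the supremum stays bounded along nonzero vectors $v_n$ and $Q_n\to\infty$. Let $W\subset V^{\bH}$ be a minimal rational subspace containing $v_n$ for infinitely many $n$, and keep only these $n$. Apply Lemma \ref{deg}(1) to $\{F_v:v\in W_\R\}$. This gives an algebraic basis $e_1,\dots,e_k$ of $W_\R$, with dual forms $\ell_i$ and degrees $c_i:=\deg F_{e_i}$, such that
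\[
|\ell_i(v_n)|\ll Q_n^{-c_i}.
\]

We claim that $\sum c_i>0$. Suppose first that $W$ is not $\bG$-stable, and let $w$ be a rational generator of $\wedge^kW$. Then $F_w$ is a nonconstant $\Q$-morphism proportional to $F_{e_1}\wedge\dots\wedge F_{e_k}$. As the direction is not obstructed, $0<\deg F_w\le\sum c_i$.

Suppose next that $W$ is $\bG$-stable. Since $\bH$ acts trivially on $W$, so does $\bN$. Thus $\bM$ acts nontrivially, with determinant one. The matrix $A_Q$ with columns $Q^{-c_i}F_{e_i}\circ\varphi_Q$ converges in $C^\infty_{\rm loc}$ and has determinant $Q^{-\sum c_i}$. If $\sum c_i\le0$, then $A_Q^{-1}$ is locally bounded as $Q\to\infty$. So is $(\partial_jA_Q)A_Q^{-1}$, which is the action of $Y_j\circ\varphi_Q$ on $W$. Any factor acting nontrivially on $W$ then shows that the direction is frozen. This proves the claim.

Hence $\prod|\ell_i(v_n)|$ decays like a power of $Q_n$, while $\|v_n\|$ is at most a power of $Q_n$. For $k=1$ this is absurd. For $k\ge2$ the subspace theorem contradicts the minimality of $W$.
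\end{proof}

To pass from suprema to typical values we use the following.

\begin{lem}[{\cite[Theorem 5.2]{KM}}]\label{KM}
Let $J\subset\R^d$ be a ball. Let $h(\zeta)$, $\zeta\in3^nJ$, be a continuous family of injective linear maps from $\R^n$ to a Euclidean space. Suppose that for every nonzero subgroup $\Lambda\subset\Z^n$, the covolume of $h(\zeta)\Lambda$ is $(C,\alpha)$-good on $3^nJ$ and has supremum at least $1$ on $J$. Then the set of $\zeta\in J$ for which $h(\zeta)\Z^n$ has a nonzero vector shorter than $\ep$ has relative measure $O_{C,\alpha,n,d}(\ep^\alpha)$.
\end{lem}

\subsection{The factor $\bN/\bH$}
Let $\mu_H$ and $\mu_N$ be the invariant probability measures on $H\Gamma/\Gamma$ and $N\Gamma/\Gamma$. Let $V:=\wedge\mathfrak n/(\wedge\mathfrak n)^{\bN}$. Let $m(y)$ be the infimum of $\|F_v(y)\|$ over nonzero $v\in V_\Z\cap V^{\bH}$.

\begin{lem}\label{transl}
If $g_n\in N$ and $m(g_nx)\to\infty$, then $g_n\mu_H\to\mu_N$.
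\end{lem}

\begin{proof}
The hypothesis is unchanged by right multiplication by $H$, so we may replace $H$ by $H^\circ$. For a proper parabolic $\Q$-subgroup $\bP\supset\bH$ of $\bN$, the vector $v_{\bP}$ is fixed by $\bH$ and not by $\bN$. So $\|\Ad(g_n)v_{\bP}\|$ is bounded below, uniformly in $n$ and $\bP$. By the nondivergence criterion \cite[Theorem 4.9]{Z}, this implies that the sequence $g_n\mu_{H^\circ}$ is tight.

Pass to a convergent subsequence. By \cite[Theorem 1.7]{EMS}, the limit is a translate of the invariant probability measure on $L^\circ\Gamma/\Gamma$, for a connected $\Q$-subgroup $\bL\subset\bN$. Moreover $g_n\in b_n\gamma_nH^\circ$ for large $n$, with $b_n$ bounded, $\gamma_n\in\Gamma\cap N$ and $\gamma_n\bH\gamma_n^{-1}\subset\bL$. The integral vectors $\gamma_n^{-1}v_{\bL}$ are $\bH$-fixed, and $g_n\gamma_n^{-1}v_{\bL}=b_nv_{\bL}$ is bounded. So $v_{\bL}$ is $\bN$-fixed. Thus $\bL$ is normal and contains $\bH$, which forces $\bL=\bN$.
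\end{proof}

No nonzero rational subspace of $V^{\bH}$ is $\bG$-stable, because $\bN$ would act trivially on it. So Lemma \ref{growth}, applied to $\wedge V$, bounds the covolumes of all subgroups of $V_\Z\cap V^{\bH}$ from below. Together with Lemma \ref{deg}(2), it lets us apply Lemma \ref{KM} on small balls to $v\mapsto T^{-1}F_v(\varphi_Q(\zeta))$, for any fixed $T$ and all large $Q$. Hence
\begin{equation}\label{inmeasure}
m\circ\varphi_Q\to\infty\quad\text{in measure}.
\end{equation}

\subsection{The factor $\bM$}
Here there is no periodic orbit to translate, and the invariance must come from the box itself. Step 2 below adapts Shah's argument for polynomial trajectories \cite{Sh94}; see also \cite{BSX}.

\begin{lem}\label{group}
Let $\bM'$ be a product of $\Q$-simple factors of $\bM$. Let $\pi'$ be the corresponding component of $\pi$, and let $\Gamma':=\Gamma\cap M'$. Let $\mu=\int\delta_\zeta\otimes\mu_\zeta\,d\zeta$ be a weak-$*$ limit, as $Q\to\infty$, of images of Lebesgue measure under $\zeta\mapsto(\zeta,\pi'(\varphi_Q(\zeta))\Gamma')$. Then almost every $\mu_\zeta$ is the invariant probability measure on $M'/\Gamma'$.
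\end{lem}

\begin{proof}
We argue by induction on the number of factors, the case $\bM'=1$ being trivial. Note that in an irreducible representation, Lemma \ref{growth} applies to the wedge of every nonzero subgroup of $V_\Z$ not of full rank.

\emph{Step 1, no loss of mass.} Apply Lemma \ref{KM} to the adjoint representation of each $\Q$-simple factor, with the lattice scaled to have covolume one. By Mahler's criterion, almost every $\mu_\zeta$ is a probability measure.

\emph{Step 2, unipotent invariance.} As the direction is not frozen, there is $\partial=\partial_j$ such that $Y:=(\partial\pi')\pi'^{-1}$ has degree $c>0$. Let $X(\zeta)$ be its leading term. In a faithful representation put $P_k:=(\partial^k\pi')\pi'^{-1}$. The degrees of the $P_k$ are bounded above. The identity $P_{k+1}=\partial P_k+P_kY$ gives $\deg(P_k-Y^k)\le(k-1)c$ by induction. So $\deg Y^k<kc$ for large $k$, and therefore $X^k=0$.

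For $\Phi\in C_c^1(\mathcal P\times M'/\Gamma')$, integration by parts gives
\[
\int\partial\big[\Phi(\zeta,\pi'(\varphi_Q(\zeta))\Gamma')\big]\,d\zeta=O(1).
\]
Divide by $Q^c$ and pass to the limit to get $\int X(\zeta)\Phi\,d\mu=0$. Thus almost every $\mu_\zeta$ is invariant under the unipotent group $\exp(\R X(\zeta))$.

\emph{Step 3, the singular set.} Let $\bM''\ne1$ be the product of the factors in which $X$ has a component that is not identically zero. Let $V$ be a nontrivial irreducible $\Q$-representation of $\bM''$, of dimension $n$. Almost every point of $\mathcal P$ lies in a small ball $J$ on which the norm of $X(\zeta)$, acting on $V$, is bounded below. For $T,\delta>0$ consider the open set
\[
\Sigma_{T,\delta}:=\{(\zeta,g\Gamma'):\zeta\in J,\ \|gv\|<T\text{ and }\|X(\zeta)gv\|<\delta\text{ for some }v\in V_\Z\setminus\{0\}\}.
\]
Given $\ep>0$, put
\[
h(\zeta)v:=\ep\,\big(T^{-1}gv,\ \delta^{-1}X(\zeta)gv\big),\qquad g=\pi'(\varphi_Q(\zeta)).
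\]
The minors of $h$ are of the form $f\circ\varphi_Q$, with $f$ in a finite-dimensional space of admissible functions that is independent of $\ep,T,\delta,Q$. So Lemma \ref{deg}(2) applies if $J$ is small. A subgroup of full rank has covolume $\gg(\ep/T)^{n-1}\ep/\delta$, which exceeds $1$ for small $\delta$. For the other subgroups, the first component of $h$ already has supremum of covolume at least $1$ when $Q$ is large.

Lemma \ref{KM} now gives $\mu(\Sigma_{T,\delta})\ll\ep^\alpha$ for small $\delta$. Hence $\mu(\bigcap_\delta\Sigma_{T,\delta})=0$. There are only countably many $V$. So for $\mu$-almost every $(\zeta,g\Gamma')$, the element $\Ad(g^{-1})X(\zeta)$ kills no nonzero rational vector in any of them.

\emph{Step 4, conclusion.} For such a point, let $\bL\subset\bM''$ be the smallest $\Q$-subgroup containing $\exp(\R\Ad(g^{-1})X(\zeta))$. It has no $\Q$-characters, so it is the stabilizer of a rational vector. Step 3 forces $\bL=\bM''$. By Ratner's theorem \cite{R} and \cite[Proposition 3.2]{Sh91}, the unipotent orbit $\exp(sX(\zeta))g\Gamma'$ is equidistributed in $gL^\circ\Gamma'/\Gamma'$. Therefore almost every $\mu_\zeta$ is $M''$-invariant. Its projection to the remaining factors is the invariant measure by induction.
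\end{proof}

\begin{proof}[Proof of Theorem \ref{boxes}]
It suffices to treat a product of a function on $N/\Gamma\cap N$ and a function on $M/\Gamma\cap M$. Then $f^H\circ\varphi_Q$ is a product of two bounded functions. The first converges in measure to its mean, by \eqref{inmeasure} and Lemma \ref{transl}. The second converges weakly to its mean, by Lemma \ref{group}.
\end{proof}

\section{Good Height Functions}\label{count}

\subsection{From boxes to orbits}
Let $\vartheta$ be the $\nu$-mass of the regular parameters. Under (S) we have $\vartheta=\theta$, by \eqref{th} and Lemma \ref{nofrozen}.

\begin{lem}\label{bounds}
Fix $x$ and $\Gamma$.
\begin{itemize}
\item[(1)] $\liminf\#(\Gamma x\cap B_R)/\Vol(B_R)\ge\vartheta c_{x,\Gamma}$.
\item[(2)] For every $\eta>0$ there are $\kappa,O$ as in \eqref{round} and $\ep>0$ such that, for every set $S$ of irregular parameters with $\nu(S)\ge1-\vartheta-\ep$,
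\[
\limsup\frac{\#\big((\Gamma x\cap B_R)\setminus O\,p_{\kappa R}(S)\big)}{\Vol(B_R)}\le\vartheta c_{x,\Gamma}+\eta.
\]
\end{itemize}
In particular, $\Ht$ is good if $\vartheta=1$.
\end{lem}

\begin{proof}
Take a continuous $\psi\ge0$ of integral one supported in $O$, and put $\Psi(g\Gamma):=\sum_\gamma\psi(g\gamma)$. For a Borel set $A\subset U^\circ$, unfolding as in \cite{DRS,EM} gives $\int\psi(g)\,\#(g\Gamma x\cap A)\,dg=\int_A\Psi^H$. Hence
\begin{equation}\label{unfold}
\int_A\Psi^H\le\#(\Gamma x\cap OA),\qquad\#(\Gamma x\cap A)\le\int_{OA}\Psi^H.
\end{equation}
By Theorem \ref{boxes} and dominated convergence, for every set $S'$ of regular parameters,
\begin{equation}\label{reg}
\int_{S'}\Psi^H\circ p_R\,d\nu\to c_{x,\Gamma}\,\nu(S').
\end{equation}
For (1), take $A=B_{R/\kappa}$, apply Lemma \ref{mix}, and let $\kappa\to1$.

For (2), let $A$ be the finite set being counted. Then $OA$ is contained in $B_{\kappa R}$ and is disjoint from $p_{\kappa R}(S)$. Lemma \ref{mix}, applied to $\Psi^H1_{OA}$, bounds the upper limit by $\kappa^a(\vartheta c_{x,\Gamma}+\ep\|\Psi^H\|_\infty)$. Choose first $\kappa$ and then $\ep$. The last assertion is the case $S=\emptyset$.
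\end{proof}

\subsection{Subvarieties}

\begin{lem}\label{thin}
Let $\bZ$ be a proper closed $\Q$-subvariety of $\bU^k$, and let $\ep>0$. There is a normal subgroup $\Gamma'\subset\Gamma$ of finite index, congruence if $\Gamma$ is, such that $\bZ$ meets at most a proportion $\ep$ of the $\Gamma'^k$-orbits in $(\Gamma x)^k$.
\end{lem}

\begin{proof}
The closure $\Gamma_p$ of $\Gamma$ in $\bG(\Q_p)$ is a compact $p$-adic Lie group. By Borel density, its nonempty open subsets are Zariski dense. So the analytic set $\{\gamma\in\Gamma_p^k:\gamma(x,\dots,x)\in\bZ\}$ is closed and null. Its saturation under a small open normal subgroup has measure less than $\ep$. Intersect such a subgroup with $\Gamma$.
\end{proof}

The constants $c_{x',\Gamma'}$ of the $\Gamma'$-orbits in $\Gamma x$ are equal, and their sum is $c_{x,\Gamma}$. All the converse implications will use only the following property.
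\begin{itemize}
\item[(W)] There is a nonempty finite union $\mathcal O$ of distinct orbits $\Gamma x_i\subset U^\circ$ such that $\#(\mathcal O\cap B_R)\sim\sum c_{x_i,\Gamma}\Vol(B_R)$, and every proper closed $\Q$-subvariety of $\bU\times\bU$ contains $o(\Vol(B_R)^2)$ points of $(\mathcal O\cap B_R)^2$.
\end{itemize}

\begin{lem}\label{W}
Property {\rm(W)} follows from statement {\rm(2)} of Theorem \ref{main}. If $\bH$ is semisimple and simply connected, it also follows from \eqref{HL}.
\end{lem}

\begin{proof}
In the first case take one congruence orbit and use Lemma \ref{thin}. In the second take $\mathcal O=\bU(\Q)\cap K_f\cap U^\circ$, which is a finite union of congruence orbits \cite[Theorem 2.3]{Z}. Comparing \eqref{good} and \eqref{HL} for the height of Theorem \ref{known} gives
\begin{equation}\label{mass}
\sum c_{x_i,\Gamma}=\omega_f(K_f).
\end{equation}
The points of a proper subvariety in $K_f\times K_f$ can be covered by finitely many products of compact open sets of arbitrarily small total measure. Apply \eqref{HL} to these sets.
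\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{theta}}
We prove Theorem \ref{theta} using only that $\vartheta=\theta$. The lower bound follows by applying Lemma \ref{bounds}(1) to the $\Gamma'$-orbits of Lemma \ref{thin} that miss $\bZ$.

For the upper bound take $\kappa,O,\ep$ from Lemma \ref{bounds}(2). Almost every irregular parameter is obstructed. By Lemma \ref{deg}(3) and countability, there are nonconstant equivariant $\Q$-morphisms $F_1,\dots,F_n$, a constant $C$, and a set $S$ of irregular parameters with $\nu(S)\ge1-\vartheta-\ep$, such that $\min_i\|F_i\|\le C$ on $Op_R(S)$ for large $R$. Each $F_i(\Gamma x)$ is contained in a lattice. So the points of $\Gamma x$ with $\min_i\|F_i\|\le C$ lie in finitely many fibres of the $F_i$. Take $\bZ_0$ to be the union of these fibres.

In Theorem \ref{main}, (3) gives $\vartheta=\theta=1$, hence (1), hence (2), and hence \eqref{HL} by Theorem \ref{known}. Conversely, assume (W). Proper subvarieties of $\bU$ then contain $o(\Vol(B_R))$ points of $\mathcal O\cap B_R$. Theorem \ref{theta} forces $\theta=1$, which is (R1). \qed

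\subsection{Proof of Theorem \ref{square}}
Now $b=1$, so there are finitely many directions. We discard those of mass zero.

Consider an irregular direction. There is a nonconstant $\bG\times\bG$-equivariant $\Q$-morphism $\Phi$ from $\bU\times\bU$ to a representation that stays bounded on $p_R(S)\times p_R(S)$, for every compact set $S$ of parameters of this direction. If the direction is obstructed, take $\Phi(y,y')=F(y)$ with $F$ from Lemma \ref{deg}(3). If it is frozen, take $\Phi(y,y')=\pi_i(y)\pi_i(y')^{-1}$, where $\pi_i$ is the frozen component of $\pi$. This is bounded because two points of $p_R(S)$ are joined by a segment of bounded length in the coordinates $(\log z,y)$, along which the $(\partial_j\pi_i)\pi_i^{-1}$ are bounded. So (R2) implies $\vartheta=1$, and $\Ht$ is good.

Conversely assume (W), and put $n_R(S):=\#(\mathcal O\cap B_{\kappa R}\cap Op_R(S))$. Suppose that a nonconstant equivariant $\Phi$ is bounded on $p_R(S)\times p_R(S')$. Then the pairs being counted lie in finitely many fibres of $\Phi$, independent of $R$, so
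\begin{equation}\label{pairs}
n_R(S)\,n_R(S')=o(\Vol(B_R)^2).
\end{equation}
Thus $n_R(S)=o(\Vol(B_R))$ for every compact set $S$ of irregular parameters. Lemma \ref{bounds}(2) and (W) give $\vartheta=1$.

All directions are therefore regular. By \eqref{unfold}, \eqref{reg} and Lemma \ref{mix}, we get $n_R(S)\gg\Vol(B_R)$ for every compact $S$ of positive mass. If (R2) failed, some nonconstant function would have degree at most $0$ on a product of two directions in $\bX\times\bX$. The proof of Lemma \ref{deg}(3) applies to this product and gives a $\Phi$ contradicting \eqref{pairs}. \qed

\subsection{Proof of Theorem \ref{all}}
Clearly (1) implies (2).

\subsubsection*{(2) implies (3)}
Suppose that $\bH_x\subset\bL\subsetneq\bG$ and that $L$ contains a unipotent group $u(s)$ not contained in $H_x$. The largest connected $\Q$-subgroup of $\bL$ without $\Q$-characters contains both $\bH_x$ and $u(s)$. So there is a nonconstant equivariant $\Q$-morphism $F$ that is constant along $u(s)x$.

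Take a closed equivariant embedding $\iota$, and choose $\bX$ so that $[1:\iota]$ and $[1:F]$ extend to morphisms on $\bX$. Let $\lambda_\alpha>0$ and $\mu_\alpha\ge0$ be the pole orders of $\iota$ and $F$. By Lemma \ref{curve}, some $\bD_\alpha$ meeting $\overline{Gx}$ has $d_\alpha>1$ and $\mu_\alpha=0$. The closed embedding $\iota\otimes(1,F)^{\otimes n}$ has pole orders $\lambda_\alpha+n\mu_\alpha$. For large $n$, its exponent $a$ is attained only by divisors with $\mu_\alpha=0$. Then $\deg F\le0$ in every direction, so $\vartheta=\theta=0$. The proof of Theorem \ref{theta} applies and rules out (W).

\subsubsection*{(3) implies (1)}
A nontrivial proper product of $\Q$-simple factors containing $\bH$ would be contained in $\bH$ by (3). So (S) holds, and it suffices to check (R1). Also, $\bH_x$ lies in no proper parabolic $\Q$-subgroup, since the unipotent radical of the latter would be a normal subgroup of the reductive group $\bH_x$.

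Let $F(gx)=gv$ be a nonconstant $\Q$-morphism, and let $\bL$ be the stabilizer of $v$. By Kempf's theorem \cite{K}, the stabilizer of a rational vector with non-closed orbit lies in a proper parabolic $\Q$-subgroup. Hence $\bG v$ is closed, $\bL$ is reductive, and $G/L\to V_\R$ is proper.

Let $A$ be the identity component of the real points of the maximal $\R$-split central torus of $\bL^\circ$. Then $L$ is the product of a compact group, $A$, and the subgroup generated by unipotent elements. By (3), the set $\{y\in U^\circ:\|F(y)\|\le C\}$ is contained in $\Omega A'x$, with $\Omega$ compact and $A'$ a complement of $A\cap H_x$ in $A$.

The map $a'\mapsto\iota(a'x)$ is proper on $A'$ and is a sum of weight vectors times characters. So it grows exponentially in $\|\log a'\|$, and so does $\Ht(a'x)$. Since $A'$ centralizes $H_x$, the volume of $\Omega'a'x$ is independent of $a'$ for every compact $\Omega'$. Covering $A'$ by unit cubes gives
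\[
\Vol\{y\in B_R:\|F(y)\|\le C\}\ll(\log R)^{\dim A'}=o(\Vol(B_R)).
\]
This proves (R1). \qed

\section{A Good Embedding}\label{emb}

Here $\bH$ is reductive. We construct an embedding whose balls lift to subsets of $G$ that are almost invariant under small \emph{right} translations. A spectral gap then suffices, in the spirit of Gorodnik and Nevo \cite{GN}. For earlier work on counting in general reductive spaces by harmonic analysis, see \cite{KSS}.

\subsection{Mostow coordinates}
Fix $x$ and write $H=H_x$. Choose a Cartan decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak p$ compatible with $H$ \cite{M}. Let $\mathfrak q$ be the orthogonal complement of $\mathfrak h\cap\mathfrak p$ in $\mathfrak p$ for the Killing form. The symmetric space of $G$ is totally geodesic in that of $\bG(\C)$. Let $o$ be the base point and put $|g|:=\operatorname{dist}(o,go)$, so that $\|\Ad g\|\le e^{|g|}$. Nonpositive curvature gives
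\begin{equation}\label{pyth}
|e^\xi h|^2\ge|\xi|^2+|h|^2\qquad(\xi\in\mathfrak q,\ h\in\bH_x(\C)).
\end{equation}
Let $p(g)$ be the point of $Ho$ nearest to $g^{-1}o$. Every $g\in G$ can be written $ke^\xi h$ with $k\in K$, $\xi\in\mathfrak q$, $h\in H$ and $p(g)=h^{-1}o$.

The volume of a $K$-invariant subset of $U^\circ$ is, up to a constant, the integral over $\xi$ of the Jacobian $j(\xi)$ of the normal exponential map of $Ho$. The Jacobi fields are $\cosh\ad\xi$ on $\mathfrak h\cap\mathfrak p$ and $\sinh(\ad\xi)/\ad\xi$ on $\mathfrak q$. So $j(\xi)$ equals $\det(\cosh\ad\xi|_{\mathfrak p})$ times the determinant of the compression to $\mathfrak q$ of $\tanh(\ad\xi)/\ad\xi$. The latter operator is symmetric with spectrum in $[(1+|\xi|)^{-1},1]$. Thus
\begin{equation}\label{jac}
(1+|\xi|)^{-d}e^{\sigma(\xi)}\ll j(\xi)\ll e^{\sigma(\xi)},
\end{equation}
where $\sigma(\xi)$ is the sum of the positive eigenvalues of $\ad\xi$. The function $\sigma$ is a norm on $\mathfrak p$. It satisfies $\sigma(\xi)=\sum\sigma(\xi_i)$, where subscripts denote components in the $\Q$-simple factors.

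\begin{lem}\label{bal}
Let $\beta$ be the maximum of $\sigma$ on the unit sphere of $\mathfrak q$. There is $c_1\in(0,1/2)$ such that $\sigma(\xi)\le(1-c_1)\beta|\xi|$ whenever $\xi\in\mathfrak q$ and $\min_i|\xi_i|\le c_1|\xi|$.
\end{lem}

\begin{proof}
By compactness it suffices to exclude a unit maximizer $\xi$ with some $\xi_i=0$. As $\bH_x$ does not contain the $i$-th factor, $\mathfrak h$ does not contain $\mathfrak p_i$. So there is $\xi'\in\mathfrak q$ with $\xi'_i\ne0$, and we may take $\xi'\perp\xi$. For $s>0$, convexity in the other factors gives
\[
2\beta+2s\,\sigma(\xi'_i)\le\sigma(\xi+s\xi')+\sigma(\xi-s\xi')\le2\beta\sqrt{1+s^2|\xi'|^2}.
\]
This fails for small $s$.
\end{proof}

The Cartan decomposition can be transported along $U^\circ$, and there are finitely many components. So $c_1$ and $\beta$ may be taken bounded below independently of $x$.

\subsection{The embedding}

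\begin{lem}\label{iota}
For every $\ep\in(0,1)$ there are a closed equivariant $\Q$-embedding $\iota$ and $n>0$ with the following property. For every $x$ and every norm, uniformly in $g=ke^\xi$ with $\xi\in\mathfrak q$,
\begin{gather}
e^{n|\xi|/(1+\ep)}\ll\|\iota(gx)\|\ll e^{n|\xi|},\label{size}\\
\|\iota(ge^Zx)-\iota(gx)\|\ll\|Z\|e^{\ep|\xi|}\|\iota(gx)\|\qquad(Z\in\mathfrak g,\ \|Z\|e^{\ep|\xi|}\le1).\label{lip}
\end{gather}
\end{lem}

\begin{proof}
The matrix coefficients of the irreducible representations whose highest weight has length at most $m$ span a Galois-stable space. This gives a $\Q$-representation $\rho$ on a space $E$, whose weights are all the weights of length at most $m$. It is faithful for large $m$. There is $c$, independent of $m$, such that
\[
e^{(m-c)|g|}\ll\|\rho(g)\|\ll e^{m|g|}\qquad(g\in\bG(\C)).
\]
Choose $m$ with $m/(m-c)\le1+\ep^2/8$.

Let $\bH$ act on $\End E$ by right multiplication. Take homogeneous generators of the ring of invariants, and let $D$ be a common multiple of their degrees. Let $P$ be the evaluation map from $\End E$ to the dual of the space of invariants of degree at most $D$. Since $\rho(\bG)$ is closed in $\End E$ and $\bH$ is reductive, $P\circ\rho$ induces a closed equivariant embedding $\iota$ of $\bU$. Put $n:=Dm$.

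As in \cite{KN}, consider the $A\in\End E_\C$ that have minimal norm in their $\bH(\C)$-orbit. They form a closed cone, on which the generators vanish simultaneously only at $0$. By homogeneity, $\|P(A)\|\asymp\|A\|^D$ for such $A$ when $\|A\|\gg1$.

Write $x=g_x\bH$ with $g_x\in\bG(\C)$. Choose $h\in\bH_x(\C)$ so that $A:=\rho(ghg_x)$ has minimal norm. Then $\iota(gx)=P(A)$ and $e^{(m-c)|gh|}\ll\|A\|\ll e^{m|\xi|}$. With \eqref{pyth} this gives \eqref{size}, and also
\[
|\xi|^2+|h|^2\le\big((1+\ep^2/8)|\xi|+O(1)\big)^2,\qquad\text{so}\qquad|h|\le\ep|\xi|+O(1).
\]
Finally,
\[
\iota(ge^Zx)=P\big(A\,\rho(\exp(\Ad(hg_x)^{-1}Z))\big).
\]
The factor following $A$ is $1+O(\|Z\|e^{\ep|\xi|})$, and $P$ has degree $D$. This gives \eqref{lip}.
\end{proof}

\subsection{Proof of Theorem \ref{embed}}
We use two standard facts, with exponents $c_2,c_3>0$ depending only on $(\bG,\bH)$.

The first is decay of matrix coefficients. It follows from property $(\tau)$ \cite{C}, applied to each $\Q$-simple factor; see \cite[\S3]{GMO}. For a congruence subgroup $\Gamma$ and $f_1,f_2\in C_c^\infty(G/\Gamma)$,
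\begin{equation}\label{tau}
\int f_1(gy)f_2(y)\,dy=\frac{\int f_1\int f_2}{\Vol(G/\Gamma)}+O\big(e^{-c_2\min_i|g_i|}\mathrm S(f_1)\mathrm S(f_2)\big),
\end{equation}
where $\mathrm S$ is an $L^2$-Sobolev norm whose order $k_0$ depends only on $\bG$. Put $A_0:=k_0+\dim G$.

The second follows by integration over Siegel sets \cite{B}. The points of $H/H\cap\Gamma$ having no representative with $|h|\le s$ form a set of measure $O(e^{-c_3s})$.

Put $c_4:=\frac12c_1\min(\beta,c_2)$. Take $\iota$ from Lemma \ref{iota}, with $\ep\le\min(c_1/4,\,c_4/6A_0)$ on every component. Write $R=e^{nT}$.

\subsubsection{Step 1, most of the ball is far out in every factor}
By \eqref{size} and \eqref{jac}, we have $\Vol(B_R)\gg T^{-d}e^{\beta T}$, and $|\xi|\le(1+\ep)T+O(1)$ on $B_R$. If $\min_i|\xi_i|\le c_1T/2$, then either $|\xi|\le T/2$ or Lemma \ref{bal} applies. In both cases $\sigma(\xi)\le(1-3c_1/4)\beta T+O(1)$. So these points form a proportion $O(e^{-c_1\beta T/2})$ of $B_R$.

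Choose a Lipschitz function $\chi\ge0$ on $Ho$, supported in the unit ball about $o$, with $\int_H\chi(h^{-1}o)\,dh=1$. Define
\[
F(g):=1_{B_R}(gx)\,\chi(p(g)).
\]
Since $p(gh)=h^{-1}p(g)$, we have $\int_HF(gh)\,dh=1_{B_R}(gx)$. On the support of $F$ we have $g=ke^\xi h$ with $|h|\le1$. Therefore
\begin{equation}\label{far}
\int_GF(g)e^{-c_2\min_i|g_i|}\,dg\ll e^{-c_4T}\Vol(B_R).
\end{equation}

\subsubsection{Step 2, right invariance}
For large $R$ and $0<\eta<1/2$,
\begin{equation}\label{shell}
\Vol(B_R\setminus B_{(1-\eta)R})\ll\eta\Vol(B_R).
\end{equation}
Indeed, for a norm height the function $c$ in $\Ht=c\prod|z_\alpha|^{-\lambda_\alpha}$ is Lipschitz. Near a point of $\bD_\alpha$, the function $\log\Ht$ therefore increases with slope at least $\lambda_\alpha/2$ in $s=-\log|z_\alpha|$. The shell meets each $s$-line in an interval of length $O(\eta)$. The unit interval following it lies in $B_{CR}$ and has comparable density. Now use Lemma \ref{mix}.

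Let $r:=e^{-3\ep T}$, let $u=e^Z$ with $\|Z\|\le r$, and suppose $F(g)\ne0$. By \eqref{lip}, $\Ht(gux)/\Ht(gx)=1+O(e^{-\ep T})$.

On the ball of radius $2$ about $o$ in $Ho$, the convex function $\operatorname{dist}((gu)^{-1}o,\cdot)$ is within $O(r)$ of $\operatorname{dist}(g^{-1}o,\cdot)$. The latter equals $|\xi|$ at $p(g)$, and is at least $\sqrt{|\xi|^2+s^2}$ at distance $s$ from $p(g)$. Hence
\[
\operatorname{dist}(p(gu),p(g))\ll\sqrt{rT}\ll e^{-\ep T}.
\]
Since $F$ and $F(\cdot\,u)$ have the same integral, these estimates and \eqref{shell} give
\begin{equation}\label{inv}
\|F(\cdot\,u)-F\|_1=2\int(F(g)-F(gu))_+\,dg\ll e^{-\ep T}\Vol(B_R).
\end{equation}

\subsubsection{Step 3, completing the proof}
For $f\in C_c^\infty(G/\Gamma)$,
\[
\int_{B_R}f^H=\int_{H/H\cap\Gamma}\int_GF(g)f(gh\Gamma)\,dg\,dh.
\]
Suppose $|h|\le\ep T$. For large $T$, the map $u\mapsto uh\Gamma$ is injective on the $r$-ball about the identity. By \eqref{inv} we may replace $f(gh\Gamma)$ by the average of $f(guh\Gamma)$ against a smooth probability density on that ball. This average is a matrix coefficient of $f$ with a function of Sobolev norm $O(r^{-A_0})$. Apply \eqref{tau} and \eqref{far}, noting that $r^{-A_0}\le e^{c_4T/2}$, and bound the remaining $h$ trivially. We obtain
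\[
\frac1{\Vol(B_R)}\int_{B_R}f^H=c_{x,\Gamma}\int f+O\big((e^{-\ep T}+e^{-c_3\ep T})\|f\|_\infty+e^{-c_4T/2}\mathrm S(f)\big).
\]
Now use \eqref{unfold} with a smooth $\psi$ supported in a ball of radius $\eta$. Then $\|\Psi\|_\infty$ and $\mathrm S(\Psi)$ are $O(\eta^{-A_0})$, and $\kappa=1+O(\eta)$. By \eqref{shell}, taking $\eta$ to be a small negative power of $R$ proves the first assertion. The second follows by summing over orbits and using \eqref{mass}. \qed

\section{Example, a Frozen Factor}\label{ex}

We prove Theorem \ref{example}. Let $k=\Q(\alpha)$ be a totally real cubic field, with real embeddings $\sigma_1,\sigma_2,\sigma_3$. Let $\mathcal D$ be a quaternion algebra over $k$ that is split at $\sigma_1$ and ramified at $\sigma_2,\sigma_3$. Put
\[
\bU=\bG:=\SL_2\times\operatorname{Res}_{k/\Q}\SL_1(\mathcal D).
\]
Let $w:=(\alpha,1)^{\top}\in k^2$ and $w_l:=\sigma_l(w)$. With tensor products taken over $k$ and viewed as $\Q$-vector spaces, the map
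\[
\iota(g_1,g_2):=\big((g_1w)^{\otimes3}\otimes g_2^{\otimes3},\ g_1^{\otimes3}\otimes g_2,\ g_1,\ g_2\big)
\]
is a closed $\Q$-embedding, equivariant for left translation.

\subsection{The balls}
Put $r:=\|\sigma_1(g_2)\|$ and $s:=r^{1/3}$. Let $e:=(-1,0)^\top$, let $n_s\in\SL_2(\R)$ have columns $sw_1$ and $s^{-1}e$, and put $g_0:=g_1n_s$. Then
\[
\Ht\asymp\max\big(\|g_1w_1\|^3r^3,\ \|g_1\|^3r\big)\asymp r^2\|g_0\|^3.
\]
The substitution $(g_1,g_2)\mapsto(g_0,g_2)$ preserves Haar measure, and a norm ball of large radius $T$ in $\SL_2(\R)$ has volume $\asymp T^2$. Hence $\Vol(B_R)\asymp R$. Outside an arbitrarily small proportion of $B_R$, the element $g_0$ is bounded and $r\asymp R^{1/2}$.

For two such points, $g_1g_1'^{-1}=g_0\operatorname{diag}(s'/s,s/s')\,g_0'^{-1}$ is bounded. So (R2) fails, and by Theorem \ref{square}, $\bU$ is not strongly Hardy--Littlewood.

\subsection{Verification of (R1)}
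Let $v\ne0$ be a rational vector in a nontrivial irreducible $\Q$-representation. By the remark after \eqref{th}, it suffices to show that $gv$ is not bounded on a positive proportion of $B_R$.

Over $\overline\Q$, take a nonzero isotypic component of $v$, of type
\[
\operatorname{Sym}^i\otimes\operatorname{Sym}^{j_1}\otimes\operatorname{Sym}^{j_2}\otimes\operatorname{Sym}^{j_3}.
\]
Let $w_l^{m_l}$ be the highest power of $w_l$ dividing it in the first tensor factor. Then $m_1+m_2+m_3\le i$, so
\[
\sum_{l=1}^3\Big(j_l+\frac{i-2m_l}3\Big)\ge j_1+j_2+j_3+\frac i3>0.
\]
The Galois group fixes $v$ and permutes the indices $l$ transitively. Replacing the component by a conjugate, we may assume that the term with $l=1$ is positive.

Let $v'\ne0$ be the coefficient of $w_1^{m_1}e^{i-m_1}$ in this component. For bounded $g_0$ we have $\|gv\|\gg s^{i-2m_1}\|g_2v'\|$. The regions $r^2\|g_0\|^3\le R$ are invariant under right multiplication of $\sigma_1(g_2)$ by $\mathrm{SO}(2)$. So $\|g_2v'\|\gg r^{j_1}$ outside an arbitrarily small proportion of $B_R$. There
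\[
\|gv\|\gg r^{\,j_1+(i-2m_1)/3}\to\infty.
\]
This proves (R1) and Theorem \ref{example}. \qed

\end{document}
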